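\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\T}{\mathrm{T}}
\newcommand{\In}{\mathrm{in}}
\newcommand{\Out}{\mathrm{out}}
\newcommand{\mmse}{\mathrm{mmse}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Span}{\mathrm{span}}
\newcommand{\ato}{\overset{\mathrm{a.s.}}{\to}}
\newcommand{\plto}{\overset{\mathrm{PL}(2)}{\to}}

\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Optimal Decentralized Approximate Message-Passing\\ for Arbitrary Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A decentralized approximate message-passing (AMP) algorithm is proposed for
signal recovery over directed, time-varying networks with cycles, lost
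messages, and unbounded delays. Each message consists of one signal-sized
vector and one scalar, and the nodes need not know the topology. Different
nodes may have different measurement dimensions and channels. A node has
either a Gaussian sensing matrix with generalized linear measurements or a
right-orthogonally invariant matrix with linear measurements. The state
evolution recursion is proved to converge at every node to the fixed point
reached by centralized Bayes-optimal message-passing, whether or not the fixed
point is unique. The only requirement on the network is that every node keeps
computing and keeps reaching every other node. An explicit convergence rate is
given. For Gaussian matrices, this paper also determines the smallest
mean-square error that a decentralized first-order algorithm can have at each
node and time. This bound shows that the requirement on the network cannot be
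weakened. On trees, the proposed algorithm attains the bound at every time.
\end{abstract}

\section{Introduction}
\subsection{Background}
\IEEEPARstart{A}{pproximate} message-passing (AMP)~\cite{Donoho09} and
generalized AMP (GAMP)~\cite{Rangan11} reconstruct a signal from linear and
generalized linear measurements, respectively. For Gaussian sensing matrices,
their mean-square error (MSE) obeys a deterministic recursion called state
evolution~\cite{Bolthausen14,Bayati11,Javanmard13}. With Bayes-optimal
denoisers, a unique fixed point of this recursion gives the minimum MSE
(MMSE)~\cite{Barbier19}. Orthogonal/vector AMP
(OAMP/VAMP)~\cite{Ma17,Rangan19,Takeuchi20} is the counterpart of AMP for
right-orthogonally invariant matrices.

In a decentralized system, the measurements are held by the nodes of a
network, and every node has to estimate the signal by communicating with its
neighbors. Hayakawa \emph{et al.}~\cite{Hayakawa18} combined AMP with consensus
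propagation~\cite{Moallemi06} for this purpose. Takeuchi~\cite{Takeuchi24}
proposed decentralized GAMP (D-GAMP), in which estimation and consensus proceed
together. He proved that its state evolution recursion converges to the
Bayes-optimal fixed point under four conditions:
\begin{enumerate}
\item The network is a fixed undirected tree with no loss or latency.
\item All nodes have the same measurement dimension and channel.
\item The sensing matrices have independent and identically distributed
(i.i.d.) Gaussian elements.
\item The fixed point is unique.
\end{enumerate}
Removing the first and third conditions was left open in
\cite[Sec.~VI]{Takeuchi24}. The same paper showed that a standard averaging
protocol for general graphs leads to different fixed points, and observed
numerically that D-GAMP falls short of centralized GAMP without the second
condition.

\subsection{Contributions}
This paper proposes Bayesian-fusion AMP (BF-AMP), which uses no averaging
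protocol. Each node stores the vectors that it has computed or received,
reduces them to a sufficient statistic by least squares, and transmits that
statistic. BF-AMP removes the first, second, and fourth conditions. It also
removes the third at nodes with linear measurements.

The first contribution (Theorem~\ref{thm_SE}) is state evolution for an
arbitrary order of computations and transmissions. In a network with cycles,
the past outputs of a node return to it along many paths. The least-squares
step turns out to cancel these echoes exactly in the large system limit, so
that the one-term Onsager correction of centralized GAMP remains correct.

The second contribution (Theorem~\ref{thm_conv}) is the main result: Every
node converges to the fixed point reached by the centralized algorithm. The
proof shows that the worst node does at least as well as a damped version of
the centralized recursion, with a step size inversely polynomial in the number
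of nodes.

The last contribution (Theorems~\ref{thm_lower} and~\ref{thm_tight}) is a
converse for Gaussian matrices. It gives the exact optimum over decentralized
first-order algorithms for every network, node, and time. Consequently, no such
algorithm has a better limit than BF-AMP, the connectivity condition in
Theorem~\ref{thm_conv} is necessary, and BF-AMP is optimal at every finite time
on trees.

\subsection{Related Work}
The closest work is \cite{Takeuchi24}. Subsequently, Lu
\emph{et al.}~\cite{Lu24} proposed distributed memory AMP for linear
measurements. They require invariance only of the stacked matrix, which is
weaker than the assumption of independent invariant blocks made here. Their
guarantee is for acyclic networks in which consensus is run to completion
inside every iteration. The local step used here for invariant matrices is that
of OAMP/VAMP. It was applied to subarrays connected to a central node in
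\cite{Wang20}.

The idea of exchanging posterior estimates comes from the theory of agreement
among Bayesian agents~\cite{Borkar82,Tsitsiklis84}. For fixed Gaussian
observations, such agents reach the centralized estimate~\cite{DeMarzo03}.
Mossel \emph{et al.}~\cite{Mossel16} bounded the convergence time, proved that
it equals the diameter on trees, and remarked that the agents need only
covariances rather than the graph. In the present problem, the Gaussian
observations are produced by the algorithm, and their quality depends on what
has been exchanged before. Their span keeps growing, so that the
dimension-counting argument of \cite{DeMarzo03,Mossel16} is unavailable. It is
replaced by an energy inequality (Lemma~\ref{lem_epoch}).

Several proof tools are borrowed. The nested covariance of Bayes-optimal
messages was used in \cite{Takeuchi22,Liu22,Takeuchi24}.
Lemma~\ref{lem_cond} is a version of the conditioning
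technique~\cite{Bolthausen14,Bayati11,Rangan19,Takeuchi20}, with the Onsager
term written through correlations as in \cite{Yang20}. No derivative of the
outer denoiser is taken, which avoids the difficulty with discontinuous
denoisers pointed out in \cite{Ranasinghe26}. The converse extends the
centralized bound of Celentano \emph{et al.}~\cite{Celentano20} to networks,
and its proof adapts the argument of Montanari and Wu~\cite{Montanari22}.

\subsection{Organization}
Section~\ref{sec_model} defines the measurements and the network.
Section~\ref{sec_alg} describes BF-AMP. Section~\ref{sec_main} states the main
results, which are proved in the appendices. Section~\ref{sec_comp} compares
BF-AMP with D-GAMP, and Section~\ref{sec_concl} concludes.

\subsection{Notation}
Scalar functions act on vectors element-wise, and $\bs{K}^{\dagger}$ is the
Moore--Penrose inverse of $\bs{K}$. For vectors of equal length,
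$(\bs{u}_1,\ldots,\bs{u}_n)\plto(U_1,\ldots,U_n)$ means that the empirical
distribution of the rows converges almost surely to the law of
$(U_1,\ldots,U_n)$, weakly and in second moments. This is equivalent to
convergence for all second-order pseudo-Lipschitz test functions. The variable
$U_i$ is called the limit of $\bs{u}_i$. The notation $\bs{u}\approx\bs{u}'$
means $N^{-1}\|\bs{u}-\bs{u}'\|^2\ato0$. For a random variable,
$\|U\|_2^2=\E[U^2]$.

\section{Measurement Model}\label{sec_model}
Node $l\in\mathcal{L}=\{1,\ldots,L\}$ observes a signal
$\bs{x}\in\mathbb{R}^N$ through
\begin{equation}
\bs{y}[l]=g[l](\bs{z}[l],\bs{w}[l]),\qquad
\bs{z}[l]=\bs{A}[l]\bs{x}\in\mathbb{R}^{M[l]},
\end{equation}
where $\bs{w}[l]$ is noise. The node knows $\bs{y}[l]$, $\bs{A}[l]$, the
statistics of its own measurements, and the signal prior.

The network is described by a \emph{schedule}, which is a sequence of events
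$t=1,2,\ldots$ that depends neither on $N$ nor on the data. Time~$t$ refers to
the moment just after event~$t$. Each event is one of the following:
\begin{itemize}
\item An \emph{update} of a node $l$, in which it processes its own
measurements.
\item A \emph{reception} $(k,\tau)\to l$ with $k\neq l$ and $\tau<t$, in which
node~$l$ obtains the message that node~$k$ held at time~$\tau$.
\end{itemize}
Simultaneous operations are listed in any order, and lost messages do not
appear in the list. The schedules of \cite{Takeuchi24} are special cases.

A \emph{chain} from $k$ to $l$ in $[t',t'']$ consists of nodes
$k=k_1,\ldots,k_d=l$ and times
$t'\leq\tau_1<t_1\leq\tau_2<\cdots<t_{d-1}\leq t''$ such that event~$t_i$ is
the reception $(k_i,\tau_i)\to k_{i+1}$. The case $d=1$ is allowed for $k=l$.

\begin{definition}
A schedule is \emph{recurrent} if every node updates infinitely often and, for
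all $k$, $l$, and $t'$, there is a chain from $k$ to $l$ in $[t',t'']$ for some
$t''$. An interval $[t,t'']$ is a \emph{$D$-epoch} if, for some
$t'\in[t,t'']$, every node updates in $(t,t']$ and every ordered pair of nodes
is joined by a chain in $[t',t'']$ with at most $D$ nodes.
\end{definition}

Loops can be deleted from a chain. Hence a recurrent schedule splits into
infinitely many consecutive $L$-epochs. No bound on their lengths is assumed.

\section{Bayesian-Fusion AMP}\label{sec_alg}
\subsection{Overview}
The node index is omitted in this section. Let $X$ follow the signal prior, and
let $\rho=\E[X^2]$. Every vector that a node stores comes with a scalar
$\hat{a}$, and is meant to behave as $\hat{a}\bs{x}$ plus Gaussian noise of
variance $\hat{a}$. Thus, $\hat{a}$ is a signal-to-noise ratio (SNR).

A node keeps a list of such pairs, its latest outer output
$(\bs{s},\hat{\lambda})$, and its message $(\bs{r},\hat{\gamma})$. Initially
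the list is empty and both pairs are zero. At an update, the node runs the
outer module and appends the new $(\bs{s},\hat{\lambda})$ to the list. At a
reception, it appends the received message. In both cases, it then runs fusion
and the inner module. The values at node~$l$ and time~$t$ are written as
$\bs{s}_t[l]$, $\bs{r}_t[l]$, and so on.

\subsection{Fusion}
Let the list consist of the columns of $\bs{U}\in\mathbb{R}^{N\times n}$ and
the elements of $\hat{\bs{a}}\in\mathbb{R}^n$. The node computes
\begin{equation}\label{fusion}
\hat{\bs{K}}=\frac{1}{N}\bs{U}^{\T}\bs{U}-\rho\hat{\bs{a}}\hat{\bs{a}}^{\T},
\qquad
\bs{r}=\bs{U}\hat{\bs{K}}_{\epsilon}^{\dagger}\hat{\bs{a}},\qquad
\hat{\gamma}=\hat{\bs{a}}^{\T}\hat{\bs{K}}_{\epsilon}^{\dagger}\hat{\bs{a}}.
\end{equation}
Here, $\hat{\bs{K}}_{\epsilon}^{\dagger}$ inverts the eigenvalues of
$\hat{\bs{K}}$ that exceed a small threshold $\epsilon>0$ and replaces the
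others with zero. Neither the origin nor the age of a message is used.

\subsection{Inner Module}
For an observation $R$ distributed as $\mathcal{N}(\gamma X,\gamma)$ given $X$,
the posterior mean and its MSE are
\begin{equation}
f_{\In}(r;\gamma)=\frac{\E[Xe^{rX-\gamma X^2/2}]}{\E[e^{rX-\gamma X^2/2}]},
\qquad \mmse(\gamma)=\E[\{X-f_{\In}(R;\gamma)\}^2],
\end{equation}
with $\mmse(\infty)=0$. The node sets
$\hat{\bs{x}}=f_{\In}(\bs{r};\hat{\gamma})$ and $\hat{v}=\mmse(\hat{\gamma})$,
also at time~$0$. The vector $\hat{\bs{x}}$ is its estimate of $\bs{x}$.

\subsection{Outer Module}
There are two kinds of nodes, specified in Assumption~\ref{as_A} below. New
values carry the superscript $+$.

\subsubsection{Gaussian Nodes}
Let $\delta=\lim M/N$ and let $W$ be the limit of $\bs{w}$. For
$v\in(0,\rho]$, consider
\begin{equation}\label{scalar_out}
P\sim\mathcal{N}(0,\rho-v),\qquad Z-P\sim\mathcal{N}(0,v),\qquad Y=g(Z,W),
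\end{equation}
with $P$, $Z-P$, and $W$ independent. Define
\begin{equation}\label{phi_G}
f_{\Out}(p,y;v)=\frac{\E[Z|P=p,Y=y]-p}{v},\qquad
\phi(v)=\delta\E[f_{\Out}^2(P,Y;v)].
\end{equation}
The update is one GAMP step~\cite{Rangan11}, starting from $\bs{m}=\bs{0}$:
\begin{equation}\label{outer_G}
\bs{m}^{+}=f_{\Out}(\bs{A}\hat{\bs{x}}-\hat{v}\bs{m},\bs{y};\hat{v}),\qquad
\hat{\lambda}^{+}=\phi(\hat{v}),\qquad
\bs{s}^{+}=\bs{A}^{\T}\bs{m}^{+}+\hat{\lambda}^{+}\hat{\bs{x}}.
\end{equation}

\subsubsection{Invariant Nodes}
Let $\sigma^2$ be the noise variance, and let $\Lambda$ follow the limiting
eigenvalue distribution of $\sigma^{-2}\bs{A}^{\T}\bs{A}$. For $\kappa>0$,
define
\begin{equation}
\Gamma(\kappa)=\E[(\kappa+\Lambda)^{-1}],\qquad
F(\kappa)=1/\Gamma(\kappa)-\kappa.
\end{equation}
The update is one OAMP/VAMP step~\cite{Ma17,Rangan19}. With
$\hat{\kappa}=1/\hat{v}-\hat{\lambda}$ and
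$\bs{e}=\hat{\bs{x}}/\hat{v}-\bs{s}$,
\begin{equation}\label{outer_O}
\hat{\lambda}^{+}=F(\hat{\kappa}),\qquad
\bs{s}^{+}=\frac{1}{\Gamma(\hat{\kappa})}
\left(\hat{\kappa}\bs{I}+\sigma^{-2}\bs{A}^{\T}\bs{A}\right)^{-1}
\left(\bs{e}+\sigma^{-2}\bs{A}^{\T}\bs{y}\right)-\bs{e}.
\end{equation}
The old output is kept if $\hat{\kappa}\leq0$. For the analysis, we also define
\begin{equation}\label{phi_O}
\phi(v)=\begin{cases}
F(\Gamma^{-1}(v))&\text{for }0<v<\Gamma(0+),\\
1/\Gamma(0+)&\text{for }v\geq\Gamma(0+),
\end{cases}
\end{equation}
where $\Gamma^{-1}$ is the inverse function of $\Gamma$.

\section{Main Results}\label{sec_main}
\subsection{Definitions and Assumptions}
In the large system limit, $N\to\infty$ and
$M[l]/N\to\delta[l]\in(0,\infty)$, while $L$ and the number of events are
fixed.

\begin{assumption}\label{as_x}
$\bs{x}\plto X$ holds, with $\rho=\E[X^2]<\infty$ and $\Var(X)>0$.
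\end{assumption}

\begin{assumption}\label{as_A}
The sensing matrices are mutually independent, and independent of the signal
and noise vectors. Each node is of one of the following kinds.
\begin{itemize}
\item \emph{Gaussian}: $\bs{A}[l]$ has i.i.d.\ $\mathcal{N}(0,1/N)$ elements,
and $\bs{w}[l]\plto W[l]$.
\item \emph{Invariant}: $g[l](z,w)=z+w$, and
$\bs{w}[l]\sim\mathcal{N}(\bs{0},\sigma^2[l]\bs{I})$ with $\sigma^2[l]>0$ is
independent of everything else. The matrix has a singular-value decomposition
whose right factor $\bs{V}[l]$ is Haar orthogonal and independent of the other
factors. The eigenvalues of $\sigma^{-2}[l]\bs{A}^{\T}[l]\bs{A}[l]$ are almost
surely bounded as $N\to\infty$, and their empirical distribution converges
almost surely to the law of $\Lambda[l]$.
\end{itemize}
\end{assumption}

The variance $(LM[l])^{-1}$ used in \cite{Takeuchi24} is recovered by
rescaling the first argument of $g[l]$.

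\begin{definition}
A Borel function $f(\bs{u};\bs{\vartheta})$ is \emph{admissible} at a random
vector $\bs{U}$ and a constant $\bs{\vartheta}_0$ if it is continuous at
$(\bs{U},\bs{\vartheta}_0)$ with probability one, and
$|f(\bs{u};\bs{\vartheta})|\leq C(1+\|\bs{u}\|)$ holds for some $C$, all
$\bs{u}$, and all $\bs{\vartheta}$ near $\bs{\vartheta}_0$.
\end{definition}

\begin{assumption}\label{as_out}
For every Gaussian node and $v_0\in(0,\Var(X)]$, the function
$f_{\Out}[l](p,g[l](z,w);v)$ of $(p,z,w;v)$ is admissible at $(P,Z,W[l])$ and
$v_0$, where $(P,Z)$ is given by (\ref{scalar_out}) with $v=v_0$.
\end{assumption}

Assumption~\ref{as_out} holds for linear, clipped, and one-bit measurements
with Gaussian noise. No assumption on the inner denoiser is needed.

The target performance is defined by
\begin{equation}\label{Psi}
\Psi(\gamma)=\sum_{l\in\mathcal{L}}\phi[l](\mmse(\gamma)),\qquad
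\gamma_*=\inf\{\gamma\geq0:\Psi(\gamma)\leq\gamma\}\in[0,\infty].
\end{equation}
The map $\Psi$ is non-negative, continuous, and non-decreasing by
Lemma~\ref{lem_scalar}. Thus, $\gamma_*$ is its smallest fixed point, or
$\infty$ if there is none, and the iterates of $\Psi$ from zero increase to
$\gamma_*$.

If all nodes are Gaussian, $\Psi$ is the state evolution map of centralized
Bayes-optimal GAMP~\cite{Rangan11,Javanmard13} applied to all measurements,
each with the outer denoiser of its own channel. Hence $\mmse(\gamma_*)$ is the
limiting MSE of that algorithm. For invariant nodes, the corresponding fact is
a consequence of free probability.

\begin{proposition}\label{prop_central}
Suppose that all nodes are invariant. Stacking the matrices
$\bs{A}[l]/\sigma[l]$ and the vectors $\bs{y}[l]/\sigma[l]$ gives a single
invariant node with the same $\gamma_*$. Thus, $\mmse(\gamma_*)$ is the
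limiting MSE of centralized Bayes-optimal OAMP/VAMP.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app_central}.
\end{IEEEproof}

\subsection{State Evolution}
Let $\{B_l\}$ be independent standard Brownian motions, independent of $X$.
We define deterministic numbers $\lambda_t[l]$, $\gamma_t[l]$ and random
variables $S_t[l]$, $R_t[l]$, all zero at $t=0$. First,
\begin{equation}\label{S}
S_t[l]=\lambda_t[l]X+B_l(\lambda_t[l]).
\end{equation}
Let $U_1,\ldots,U_n$ consist of the variables $S_\tau[l]$ produced at the
updates of node~$l$ and the variables $R_\tau[k]$ received by it, up to
time~$t$. Define $\bs{a}$ and $\bs{K}$ by $\E[U_i|X]=a_iX$ and
$K_{ij}=\mathrm{Cov}(U_i,U_j|X)$. Then,
\begin{equation}\label{R}
R_t[l]=(U_1,\ldots,U_n)\bs{K}^{\dagger}\bs{a},\qquad
\gamma_t[l]=\bs{a}^{\T}\bs{K}^{\dagger}\bs{a},\qquad
v_t[l]=\mmse(\gamma_t[l]).
\end{equation}
Finally, $\lambda_t[l]=\lambda_{t-1}[l]$ unless event~$t$ is an update of
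node~$l$, in which case
\begin{equation}\label{lambda}
\lambda_t[l]=\begin{cases}
\phi[l](v_{t-1}[l])&\text{for a Gaussian node,}\\
F[l](1/v_{t-1}[l]-\lambda_{t-1}[l])&\text{for an invariant node.}
\end{cases}
\end{equation}

\begin{theorem}\label{thm_SE}
Under Assumptions~\ref{as_x}--\ref{as_out}, the
recursion~(\ref{S})--(\ref{lambda}) is well defined for every schedule, and
$\lambda_t[l]$ and $\gamma_t[l]$ are non-decreasing in $t$. For every $T$ there
is $\epsilon_T>0$ such that BF-AMP with any $\epsilon\in(0,\epsilon_T)$
satisfies
\begin{equation}
(\bs{x},\{\bs{s}_t[l],\bs{r}_t[l]\}_{t\leq T,\,l\in\mathcal{L}})
\plto(X,\{S_t[l],R_t[l]\}_{t\leq T,\,l\in\mathcal{L}}).
\end{equation}
Moreover, $\hat{\lambda}_t[l]\ato\lambda_t[l]$,
$\hat{\gamma}_t[l]\ato\gamma_t[l]$, and
$N^{-1}\|\hat{\bs{x}}_t[l]-\bs{x}\|^2\ato\mmse(\gamma_t[l])$ hold for all
$t\leq T$ and $l$.
\end{theorem}
\begin{IEEEproof}
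See Appendix~\ref{app_SE}.
\end{IEEEproof}

There are finitely many schedules of length $T$, so that $\epsilon_T$ can be
chosen independently of the schedule. The threshold serves only to detect the
rank of $\bs{K}$. It is unnecessary if the nodes are given the deterministic
weights $\bs{K}^{\dagger}\bs{a}$.

\subsection{Convergence to the Centralized Fixed Point}
\begin{theorem}\label{thm_conv}
Suppose that Assumptions~\ref{as_x}--\ref{as_out} hold.
\begin{enumerate}
\item For every recurrent schedule and every node, $\gamma_t[l]$ increases to
$\gamma_*$. Thus,
\begin{equation}
\lim_{t\to\infty}\lim_{\epsilon\downarrow0}\lim_{N\to\infty}
\frac{1}{N}\|\hat{\bs{x}}_t[l]-\bs{x}\|^2=\mmse(\gamma_*),
\end{equation}
where the innermost limit is almost sure.
\item Let $\eta=1/(4LD)$, $\xi_0=0$, and
$\xi_{n+1}=(1-\eta)\xi_n+\eta\Psi(\xi_n)$. If $[0,t]$ contains $n$ consecutive
$D$-epochs, then $\xi_n\leq\gamma_t[l]\leq\gamma_*$ holds for all $l$.
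\item If, in addition, $0<\gamma_*<\infty$ and $\Psi$ has a left derivative
smaller than $1$ at $\gamma_*$, then
\begin{equation}\label{rate}
\gamma_*-\gamma_t[l]\leq\gamma_*\left(1-\frac{c}{4LD}\right)^n,\qquad
c=\inf_{0\leq\gamma<\gamma_*}\frac{\Psi(\gamma)-\gamma}{\gamma_*-\gamma}>0.
\end{equation}
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app_conv}.
\end{IEEEproof}

In particular, every node attains the MMSE whenever the centralized algorithm
does, for example in the setting of \cite{Barbier19} with a unique fixed point.

The constant $c$ depends only on the centralized map. As an example, take a
fixed strongly connected directed graph of diameter $d$, and let every node
update and then broadcast once per round. Any $d$ rounds form a $(d+1)$-epoch.
By (\ref{rate}), $O(c^{-1}Ld^2\log(1/\alpha))$ rounds bring every SNR within a
factor $1-\alpha$ of $\gamma_*$, for $\alpha\in(0,1/2]$.

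\subsection{Optimality}
In this subsection, all nodes are Gaussian. The following class is a network
version of the general first-order methods of \cite{Celentano20,Montanari22}.

\begin{definition}\label{def_FO}
In a \emph{decentralized first-order algorithm}, node~$l$ holds finitely many
signal-space vectors in $\mathbb{R}^N$ and measurement-space vectors in
$\mathbb{R}^{M[l]}$, initially none. It obtains new vectors through a sequence
of the following operations that does not depend on $N$.
\begin{itemize}
\item At any time, it may apply an element-wise function to its signal-space
vectors, or to $\bs{y}[l]$ and its measurement-space vectors. The function may
have scalar parameters that converge almost surely to constants. After
$\bs{y}[l]=g[l](\bs{z}[l],\bs{w}[l])$ is substituted, it has to be admissible
at the limits of its arguments. Constant functions are allowed.
\item At an update, it multiplies finitely many of its vectors by $\bs{A}[l]$,
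applies such functions, and then multiplies finitely many of its vectors by
$\bs{A}^{\T}[l]$.
\item At a reception $(k,\tau)\to l$, it obtains all signal-space vectors that
node~$k$ held at time~$\tau$.
\end{itemize}
An estimate is any signal-space vector held by the node.
\end{definition}

The limits in Definition~\ref{def_FO} exist by Lemma~\ref{lem_cond}. The
algorithm may be designed with full knowledge of the schedule, and a message
may contain any number of vectors. Subject to the stated regularity, the class
contains BF-AMP, D-GAMP, and decentralized gradient and proximal-gradient
methods with separable losses and penalties.

Let $\theta_t[k,l]$ be the largest $t'$ for which there is a chain from $k$ to
$l$ in $[t',t]$, or zero if there is none. In particular, $\theta_t[l,l]=t$.
Starting from $\lambda_0^{\circ}[l]=0$, define
\begin{equation}\label{circ}
\gamma_t^{\circ}[l]=\sum_{k\in\mathcal{L}}\lambda^{\circ}_{\theta_t[k,l]}[k],
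\qquad
\lambda_t^{\circ}[l]=\begin{cases}
\phi[l](\mmse(\gamma^{\circ}_{t-1}[l]))&\text{if event $t$ is an update of $l$,}\\
\lambda^{\circ}_{t-1}[l]&\text{otherwise.}
\end{cases}
\end{equation}

\begin{theorem}\label{thm_lower}
Suppose that Assumptions~\ref{as_x} and~\ref{as_A} hold and that all nodes are
Gaussian. For every schedule, any estimate $\bs{u}$ held by node~$l$ at
time~$t$ in a decentralized first-order algorithm satisfies, almost surely,
\begin{equation}\label{lower}
\lim_{N\to\infty}\frac{1}{N}\|\bs{u}-\bs{x}\|^2
\geq\mmse(\gamma_t^{\circ}[l])\geq\mmse(\gamma_*).
\end{equation}
If $0<\gamma_*<\infty$, every $\phi[k]$ is strictly decreasing, and the
schedule is not recurrent, then $\sup_t\gamma_t^{\circ}[l]<\gamma_*$ holds for
some node~$l$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app_lower}.
\end{IEEEproof}

The conditions on $\gamma_*$ and $\phi[k]$ hold for linear measurements with
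Gaussian noise, for which $\phi[k](v)=\delta[k]/(\sigma^2[k]+v)$. Under these
conditions, recurrence is necessary and sufficient for all nodes to reach the
centralized performance with a first-order algorithm.

\begin{theorem}\label{thm_tight}
Suppose that Assumptions~\ref{as_x}--\ref{as_out} hold and that all nodes are
Gaussian.
\begin{enumerate}
\item If all receptions take place along the edges of a fixed undirected tree,
then BF-AMP satisfies $\gamma_t[l]=\gamma_t^{\circ}[l]$ for all $t$ and $l$.
\item For an arbitrary schedule, the same equality holds for the variant of
BF-AMP whose messages consist of $L$ pairs, namely the most recent outer output
of each node known to the sender.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app_tight}.
\end{IEEEproof}

\section{Comparison with D-GAMP}\label{sec_comp}
D-GAMP normalizes the local outputs to a common signal amplitude and adds them
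with equal weights. In the present notation, the recursion for Bayes-optimal
D-GAMP in \cite[Sec.~IV-C]{Takeuchi24} has the fixed-point equation
\begin{equation}
\gamma=L^2\left(\sum_{l\in\mathcal{L}}\frac{1}{\phi[l](\mmse(\gamma))}
\right)^{-1}.
\end{equation}
The harmonic mean is at most the arithmetic mean. Hence the right-hand side is
at most $\Psi(\gamma)$, with equality only if all terms coincide.

The loss can be as large as possible. Take $X\sim\mathcal{N}(0,1)$, so that
$\mmse(\gamma)=1/(1+\gamma)$, and two Gaussian nodes with linear measurements
and $\delta[1]=\delta[2]=2$. Any fixed point of D-GAMP has
$\gamma\leq8/\sigma^2[2]$, and hence an MSE of at least
$\sigma^2[2]/(\sigma^2[2]+8)$. For BF-AMP, $v_*=\mmse(\gamma_*)$ satisfies
$1/v_*\geq\gamma_*\geq2/(\sigma^2[1]+v_*)$, which gives $v_*\leq\sigma^2[1]$.
As $\sigma^2[1]\to0$ and $\sigma^2[2]\to\infty$, the limiting MSE of BF-AMP
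tends to zero, while that of D-GAMP tends to the prior variance.

\section{Conclusions}\label{sec_concl}
Exchanging sufficient statistics lets every node reach the performance of
centralized Bayes-optimal message-passing on every recurrent schedule, with
heterogeneous measurements and any number of fixed points. For Gaussian
matrices, neither the limit nor the class of schedules can be improved by a
first-order algorithm, and on trees the whole trajectory is optimal.

Three limitations remain. First, the memory of a node grows linearly in the
number of its events, whereas that of D-GAMP is bounded. Second, the limit
$N\to\infty$ is taken first, and this paper gives no finite-size analysis or
simulation. Third, invariant matrices are covered only for linear measurements,
and the converse is not proved for them.

\appendices

\section{Proof of Theorem~\ref{thm_SE}}\label{app_SE}
\subsection{Preliminaries}
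\begin{lemma}\label{lem_scalar}
\begin{enumerate}
\item The function $\mmse$ is positive, continuous, and strictly decreasing on
$[0,\infty)$. The function $1/\mmse(\gamma)-\gamma$ is positive and
non-decreasing.
\item For $\gamma>0$, $f_{\In}$ is admissible. Let $R=\gamma X+H'$, where
$(H,H')$ is zero-mean Gaussian and independent of $X$, with
$\E[H'^2]=\gamma\geq0$. Then,
\begin{equation}\label{Stein}
\E[Hf_{\In}(R;\gamma)]=\mmse(\gamma)\E[HH'].
\end{equation}
\item For a Gaussian node, let $0<v'\leq v\leq\rho$. Let $(Z,P,P')$ be jointly
Gaussian and independent of $W$, such that $(P,Z)$ and $(P',Z)$ follow
(\ref{scalar_out}) with $v$ and $v'$, respectively, and $\E[PP']=\rho-v$. Then
$M=f_{\Out}(P,Y;v)$ and $M'=f_{\Out}(P',Y;v')$ satisfy $\E[MM']=\E[M^2]$.
\item For an invariant node, $F$ is non-negative and non-decreasing. For both
kinds of nodes, $\phi$ is non-negative, continuous, and non-increasing.
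\end{enumerate}
\end{lemma}
\begin{IEEEproof}
1) For an input of finite variance, $\mmse$ is continuous on $[0,\infty)$, and
$\mmse'(\gamma)=-\E[\Var(X|R)^2]$ holds for $\gamma>0$~\cite{Guo11}. The
posterior is equivalent to the prior, so that $\Var(X|R)>0$. Jensen's
inequality gives $\mmse'\leq-\mmse^2$, i.e.\ $(1/\mmse)'\geq1$.

2) For $\gamma>0$, $f_{\In}$ is smooth. Let $J=(r-\gamma X)^2/(2\gamma)$. The
posterior is the prior reweighted by $e^{-J}$. Since $J$ and $e^{-J}$ have
non-positive covariance, the posterior mean of $J$ is at most its prior mean.
Hence $|r-\gamma f_{\In}(r;\gamma)|\leq|r|+\gamma\sqrt{\rho}$, which proves
admissibility. Gaussian integration by parts and
$\partial_rf_{\In}(r;\gamma)=\Var(X|R=r)$ give (\ref{Stein}). For $\gamma=0$,
both sides vanish.

3) The difference $Z-P'$ is independent of $(P,P')$, so that
$M'=\E[(Z-P')/v'|P,P',Y]$. Gaussian regression gives
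$\E[Z-P'|Z,P,W]=(v'/v)(Z-P)$. Therefore,
\[
\E[MM']=\E[M(Z-P')]/v'=\E[M(Z-P)]/v=\E[M^2].
\]

4) For a Gaussian node, 3) gives $\phi(v')-\phi(v)=\delta\E[(M'-M)^2]\geq0$.
Also, $\phi(v)=\delta\{v-\E[\Var(Z|P,Y)]\}/v^2$. Given $Y$, the variable $P$ is
equivalent to an observation of $Z$ in independent Gaussian noise with SNR
$1/v-1/\rho$. Continuity follows from the continuity quoted in 1), applied to
the law of $Z$ given $Y$, and from dominated convergence.

For an invariant node, $\Gamma(\kappa)\leq1/\kappa$ gives $F\geq0$, and
$F'=\E[(\kappa+\Lambda)^{-2}]/\Gamma^2-1\geq0$. The function $\Gamma$ is
continuous and strictly decreases to zero. The claims for (\ref{phi_O}) follow.
\end{IEEEproof}

We next describe fusion geometrically. Let
\[
S_t=\sum_kS_t[k],\qquad \lambda_t=\sum_k\lambda_t[k],\qquad
\mathcal{S}_t[k]=\Span\{S_\tau[k]:\tau\leq t\},\qquad
\mathcal{S}_t=\sum_k\mathcal{S}_t[k].
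\]
Let $\mathcal{V}_t[l]\subset\mathcal{S}_t$ be the span of the variables $U_i$
in (\ref{R}). It increases with $t$ and contains $\mathcal{S}_t[l]$. For
$U,U'\in\mathcal{S}_t$, define $a(U)$ by $\E[U|X]=a(U)X$, and let
$\langle U,U'\rangle=\mathrm{Cov}(U,U'|X)$ and $\|U\|^2=\langle U,U\rangle$.

\begin{lemma}\label{lem_fusion}
Suppose that all $\lambda_\tau[k]$ are defined and non-decreasing for
$\tau\leq t$. Then $\langle\cdot,\cdot\rangle$ is an inner product on
$\mathcal{S}_t$, for which the spaces $\mathcal{S}_t[k]$ are orthogonal, and
the following properties hold.
\begin{enumerate}
\item $R_t[l]$ is the orthogonal projection of $S_t$ onto $\mathcal{V}_t[l]$.
It is the unique $R\in\mathcal{V}_t[l]$ with $\langle R,U\rangle=a(U)$ for all
$U\in\mathcal{V}_t[l]$. Furthermore, $\|R_t[l]\|^2=a(R_t[l])=\gamma_t[l]$ and
$\|S_t-R_t[l]\|^2=\lambda_t-\gamma_t[l]$.
\item $R_t[l]-S_t[l]\in\sum_{k\neq l}\mathcal{S}_t[k]$, and
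$\lambda_t[l]\leq\gamma_t[l]\leq\lambda_t$.
\item If $\tau\leq t$ and $R_\tau[k]\in\mathcal{V}_t[l]$, then
$\|R_t[l]-R_\tau[k]\|^2=\gamma_t[l]-\gamma_\tau[k]$. In particular,
$\gamma_\tau[l]\leq\gamma_t[l]$.
\item $\E[X|\mathcal{V}_t[l]]=f_{\In}(R_t[l];\gamma_t[l])$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
By (\ref{S}), $\langle S_\tau[k],S_t\rangle=\lambda_\tau[k]$ for $\tau\leq t$.
Hence
\begin{equation}\label{Riesz}
\langle U,S_t\rangle=a(U)\quad\text{for all }U\in\mathcal{S}_t.
\end{equation}
Thus, $\|U\|=0$ implies $a(U)=0$ and then $U=0$. Orthogonality follows from the
independence of the Brownian motions.

By (\ref{Riesz}), the normal equations for projecting $S_t$ onto
$\mathcal{V}_t[l]$ are $\bs{K}\bs{c}=\bs{a}$. This proves 1). Since
$\mathcal{S}_t[l]\subset\mathcal{V}_t[l]$, the variables $R_t[l]$ and $S_t$
have the same projection $S_t[l]$ onto $\mathcal{S}_t[l]$. This proves 2).
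Property 3) follows from
$\langle R_t[l],R_\tau[k]\rangle=a(R_\tau[k])=\gamma_\tau[k]$.

For 4), write $R=R_t[l]$ and $\gamma=\gamma_t[l]$. If $U\in\mathcal{V}_t[l]$ is
orthogonal to $R$, then $a(U)=0$. Such variables are Gaussian noises
uncorrelated with $R-\gamma X$, so that they are jointly independent of
$(X,R)$. Hence $\E[X|\mathcal{V}_t[l]]=\E[X|R]$, and $R$ has the law
$\mathcal{N}(\gamma X,\gamma)$ given $X$.
\end{IEEEproof}

Property 2) is the cancellation of echoes: The message of a node contains its
latest output with weight one, and none of its earlier noise beyond that.

\subsection{Conditioning}
Each node is assigned a \emph{local space}, a matrix $\bs{\Phi}$ from the
signal space $\mathbb{R}^N$ to it, and a constant $\nu$. The initial vector of
the signal space is $\bs{x}$. For a Gaussian node, $\bs{\Phi}=\bs{A}$,
$\nu=\delta$, and the initial vector of the local space is $\bs{w}$. For an
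invariant node, $\bs{\Phi}=\bs{V}^{\T}$ and $\nu=1$. Its initial vectors
$\bs{d},\bs{\omega}\in\mathbb{R}^N$ are defined by
\begin{equation}\label{rotate}
\sigma^{-2}\bs{A}^{\T}\bs{A}=\bs{V}\mathrm{diag}(\bs{d})\bs{V}^{\T},\qquad
\sigma^{-2}\bs{A}^{\T}\bs{w}=\bs{V}\mathrm{diag}(\bs{d})^{1/2}\bs{\omega}.
\end{equation}
Since the noise is Gaussian, $\bs{\omega}$ can be taken standard Gaussian and
independent of $(\bs{d},\bs{V})$. Then
$(\bs{d},\bs{\omega})\plto(\Lambda,\Omega)$, with $\Omega\sim\mathcal{N}(0,1)$
independent of $\Lambda$.

A \emph{computation} is a finite sequence of steps of two types. The first
applies an element-wise function to vectors in one space. Its parameters
converge almost surely to constants, and it is admissible at the limits. The
second is a product $\bs{\Phi}\bs{q}$ or $\bs{\Phi}^{\T}\bs{m}$ with the matrix
of some node.

Consider such a product. Let $\{\bs{q}_i\}$ and $\{\bs{m}_j\}$ be the earlier
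inputs to the same $\bs{\Phi}$ and $\bs{\Phi}^{\T}$, and let $\{\bs{p}_i\}$ and
$\{\bs{h}_j\}$ be their \emph{corrected outputs}. These are defined
recursively by
\begin{equation}\label{corrected}
\bs{p}=\bs{\Phi}\bs{q}-\sum_j\beta_j\bs{m}_j,\qquad
\bs{h}=\bs{\Phi}^{\T}\bs{m}-\sum_i\alpha_i\bs{q}_i.
\end{equation}
Limits are denoted by capital letters. In the rest of this appendix and in
Appendix~\ref{app_lower}, projections and orthogonality of random variables
refer to the inner product $\E[UU']$. For a Gaussian node, $\sum_j\beta_jH_j$
is the projection of $Q$ onto $\Span\{H_j\}$, and $\sum_i\alpha_iP_i$ is the
projection of $\nu M$ onto $\Span\{P_i\}$. For an invariant node,
$\alpha_i=\beta_j=0$, and the product is permitted only if $Q$ is orthogonal to
all $H_j$, or $M$ to all $P_i$, respectively.

\begin{lemma}\label{lem_cond}
Under Assumptions~\ref{as_x} and~\ref{as_A}, the vectors of a computation in
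each space converge jointly in the $\mathrm{PL}(2)$ sense. The limits of
(\ref{corrected}) are
\begin{equation}\label{innov}
P=\sum_ic_iP_i+\Bigl\|Q-\sum_ic_iQ_i\Bigr\|_2G,\qquad
H=\sum_jc_j'H_j+\sqrt{\nu}\,\Bigl\|M-\sum_jc_j'M_j\Bigr\|_2G.
\end{equation}
Here, $\sum_ic_iQ_i$ and $\sum_jc_j'M_j$ are the projections of $Q$ onto
$\Span\{Q_i\}$ and of $M$ onto $\Span\{M_j\}$. In each product,
$G\sim\mathcal{N}(0,1)$ is independent of all earlier limits in its space.

Consequently, $\{P_i\}$ and $\{H_j\}$ are zero-mean Gaussian families with
\begin{equation}\label{isometry}
\E[P_iP_{i'}]=\E[Q_iQ_{i'}],\qquad \E[H_jH_{j'}]=\nu\E[M_jM_{j'}].
\end{equation}
The family $\{P_i\}$ is independent of $W$ or $(\Lambda,\Omega)$. The variable
$X$ and the families $\{H_j\}$ of the different nodes are mutually independent.
\end{lemma}
\begin{IEEEproof}
We use induction on the steps. Alongside the given computation, we construct a
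reduced one with deterministic parameters, in which the limits $\{Q_i\}$ and
$\{\sqrt{\nu}M_j\}$ of the inputs to each matrix are orthonormal. Every vector
of the given computation will be $\approx$ to a vector of the reduced one.

\emph{Element-wise steps.}
An admissible function preserves joint $\mathrm{PL}(2)$ convergence. Weak
convergence follows from the continuous mapping theorem, and linear growth gives
uniform integrability of the squares. Apply this fact jointly to the given
arguments and parameters, and to the reduced arguments and limiting parameters.
The two results have a joint limit of the form $(U,U)$, so that they are
$\approx$ to each other.

\emph{Reduction of a product.}
Gram--Schmidt orthogonalization of the limits gives
$\bs{q}\approx\sum_ic_i\bs{q}_i+c\bs{q}'$. Here the $\bs{q}_i$ are the reduced
inputs, and the limit of $\bs{q}'$ has unit norm and is orthogonal to all
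$Q_i$. If $Q\in\Span\{Q_i\}$, the last term is absent and the reduced
computation performs no product. The operator norm of $\bs{\Phi}$ is almost
surely bounded, so that $\bs{\Phi}$ preserves $\approx$.

By (\ref{isometry}), the correction $\sum_j\beta_j\bs{m}_j$ is determined up to
$\approx$ by $\sum_j\beta_jH_j$, and is therefore linear in $Q$. By
(\ref{innov}), the projection of an earlier $Q_i$ onto $\Span\{H_j\}$ has not
changed since $\bs{q}_i$ was used. For an invariant node this projection is
zero, so that the limit of $\bs{q}'$ is also orthogonal to all $H_j$. By
linearity, it suffices to treat $\bs{q}=\bs{q}'$ in the reduced computation.
The same reduction applies to $\bs{\Phi}^{\T}\bs{m}$.

\emph{Conditional laws.}
Condition on the initial vectors and on all earlier products of the reduced
computation. Each input is a function of the preceding history, and each product
involves one matrix. Hence the matrices remain independent, and each has its
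original law conditioned on its own linear constraints. These laws are as
follows~\cite{Bayati11,Rangan19,Takeuchi20}. In the Gaussian case, the block of
$\bs{\Phi}$ between the orthogonal complements of $\Span\{\bs{q}_i\}$ and
$\Span\{\bs{m}_j\}$ keeps its original law. In the Haar case, $\bs{\Phi}$
restricts to a uniformly distributed isometry from the orthogonal complement of
$\Span\{\bs{q}_i,\bs{h}_j\}$ onto that of $\Span\{\bs{p}_i,\bs{m}_j\}$.

\emph{Gaussian case.}
Let $\bs{q}^{\perp}\approx\bs{q}$ be the component of $\bs{q}$ orthogonal to
all $\bs{q}_i$, and let $\bs{\Pi}$ project onto $\Span\{\bs{m}_j\}$. The matrix
$(N^{-1}\bs{m}_j^{\T}\bs{m}_{j'})$ tends to the identity, and
(\ref{corrected}) gives
\[
N^{-1}\bs{m}_j^{\T}\bs{\Phi}\bs{q}^{\perp}
=N^{-1}\bs{h}_j^{\T}\bs{q}^{\perp}\ato\E[H_jQ]=\beta_j.
\]
Thus, $\bs{\Pi}\bs{\Phi}\bs{q}^{\perp}\approx\sum_j\beta_j\bs{m}_j$. After
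enlarging the probability space, the remainder can be written as
\[
(\bs{I}-\bs{\Pi})\bs{\Phi}\bs{q}^{\perp}
=N^{-1/2}\|\bs{q}^{\perp}\|(\bs{I}-\bs{\Pi})\bs{g},
\]
with $\bs{g}$ standard Gaussian and independent of the history. The rank of
$\bs{\Pi}$ is bounded, so that $\bs{\Pi}\bs{g}\approx\bs{0}$. Hence
$\bs{p}\approx\bs{g}$. For the transposed product, the same argument uses
$N^{-1}\bs{p}_i^{\T}\bs{m}^{\perp}\ato\nu\E[P_iM]=\alpha_i$ and
$N^{-1}\|\bs{m}^{\perp}\|^2\ato1$.

\emph{Haar case.}
The limits $\{Q_i,H_j\}$ are orthonormal and orthogonal to $Q$. Thus, the
component $\bs{q}^{\perp}$ of $\bs{q}$ orthogonal to all $\bs{q}_i$ and
$\bs{h}_j$ satisfies $\bs{q}^{\perp}\approx\bs{q}$. With $\bs{\Pi}$ now
projecting onto $\Span\{\bs{p}_i,\bs{m}_j\}$,
\[
\bs{\Phi}\bs{q}^{\perp}=\|\bs{q}^{\perp}\|
\frac{(\bs{I}-\bs{\Pi})\bs{g}}{\|(\bs{I}-\bs{\Pi})\bs{g}\|}\approx\bs{g}.
\]
The transposed product is symmetric.

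Finally, appending $\bs{g}$ to the earlier vectors appends an independent
$G\sim\mathcal{N}(0,1)$ to their limit. Indeed, for each bounded Lipschitz test
function, Hoeffding's inequality given the history and the Borel--Cantelli
lemma give almost sure convergence. Countably many such functions determine weak
convergence, and the empirical second moment of $\bs{g}$ tends to one almost
surely. This proves (\ref{innov}), from which the remaining claims follow.
\end{IEEEproof}

\subsection{Induction over the Events}
We represent BF-AMP, up to $\approx$, as a computation that begins with the
products $\bs{z}=\bs{A}\bs{x}$ of the Gaussian nodes. For a fixed node, number
its updates by $i=1,2,\ldots$. In this appendix, $\bs{s}_i$ and $\lambda_i$
denote the output of update~$i$ and its value in (\ref{lambda}). The induction
hypothesis consists of the claims of the theorem and the relations
\begin{equation}\label{IH}
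\bs{s}_i\approx\lambda_i\bs{x}+\bs{h}_i,\qquad
\E[H_iH_{i'}]=\lambda_i\quad\text{for }i\leq i',
\end{equation}
for all updates so far. Here, $\bs{h}_i$ is the corrected output of the $i$th
product with $\bs{\Phi}^{\T}$, and $\bs{h}_0=\bs{0}$, $\lambda_0=0$.

The relations (\ref{IH}) give
$\lambda_{i'}-\lambda_i=\E[(H_{i'}-H_i)^2]\geq0$. Together with the
independence in Lemma~\ref{lem_cond}, they show that the outputs of all nodes
have the joint limit~(\ref{S}). Thus, Lemma~\ref{lem_fusion} applies.

Consider a fusion step. We have $\hat{\bs{a}}\ato\bs{a}$ and
$N^{-1}\bs{U}^{\T}\bs{U}\ato\rho\bs{a}\bs{a}^{\T}+\bs{K}$, so that
$\hat{\bs{K}}\ato\bs{K}$. Let $\epsilon_T$ be the smallest positive eigenvalue
of the finitely many matrices $\bs{K}$ up to time~$T$, or one if all are zero.
These matrices do not depend on $\epsilon$. For $\epsilon<\epsilon_T$, we
obtain $\hat{\bs{K}}_{\epsilon}^{\dagger}\ato\bs{K}^{\dagger}$. Hence $\bs{r}$
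and $\hat{\gamma}$ have the limits in (\ref{R}).

If $\gamma_t[l]>0$, the inner denoiser is admissible. If $\gamma_t[l]=0$, every
stored variable satisfies $\|U_i\|^2=a(U_i)=\langle R_t[l],U_i\rangle=0$. Then
$\bs{K}$ is zero, and so are $\bs{r}$ and $\hat{\gamma}$ for all large $N$. In
both cases, $\hat{\bs{x}}_t[l]$ has the limit $\E[X|\mathcal{V}_t[l]]$, whose
MSE is $\mmse(\gamma_t[l])$.

It remains to extend (\ref{IH}) to a new update $j$. For $i\leq j$, let
$\hat{\bs{x}}_i$ be the estimate that enters update~$i$, with limit $\hat{X}_i$
and MSE $v_i$. The spaces $\mathcal{V}_t[l]$ are nested, so that the tower
property gives
\begin{equation}\label{K1}
\E[X\hat{X}_i]=\E[\hat{X}_i\hat{X}_{i'}]=\rho-v_i\quad
\text{for }i\leq i'\leq j.
\end{equation}
By Lemma~\ref{lem_fusion}, part 2), the noise in the argument of $\hat{X}_i$ is
$H_{i-1}$ plus noises of other nodes. Hence (\ref{Stein}) gives
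\begin{equation}\label{K2}
\E[\hat{X}_iH_{i'}]=v_i\E[H_{i-1}H_{i'}]\quad\text{for }i\leq j,\ i'<j.
\end{equation}

\subsection{Outer Module of a Gaussian Node}
The inputs to $\bs{A}$ are $\bs{x},\hat{\bs{x}}_1,\ldots,\hat{\bs{x}}_j$. By
(\ref{K2}), the projection of $\hat{X}_j$ onto $\Span\{H_i:i<j\}$ is
$v_jH_{j-1}$. The corrected output is therefore
$\bs{p}_j=\bs{A}\hat{\bs{x}}_j-v_j\bs{m}_{j-1}$, which is $\approx$ to the
first argument of $f_{\Out}$ in (\ref{outer_G}).

By (\ref{isometry}) and (\ref{K1}), $(Z,P_1,\ldots,P_j)$ is Gaussian and
independent of $W$, with $\E[Z^2]=\rho$ and
$\E[ZP_i]=\E[P_iP_{i'}]=\rho-v_i$ for $i\leq i'$. In particular,
$Z-P_j\sim\mathcal{N}(0,v_j)$ is independent of $(P_1,\ldots,P_j)$. By
Assumption~\ref{as_out}, the new vector $\bs{m}_j$ has the limit
\[
M_j=f_{\Out}(P_j,Y;v_j)=\E[(Z-P_j)/v_j\,|\,P_1,\ldots,P_j,Y].
\]
It follows that $\E[M_jP_i]=0$ for $i\leq j$ and
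$\delta\E[M_j(Z-P_j)]=v_j\lambda_j$, with $\lambda_j=\phi(v_j)$. Thus, the
projection of $\delta M_j$ onto $\Span\{Z,P_1,\ldots,P_j\}$ is
$\lambda_j(Z-P_j)$, and the corrected output is
\[
\bs{h}_j=\bs{A}^{\T}\bs{m}_j-\lambda_j(\bs{x}-\hat{\bs{x}}_j).
\]
Since $\phi$ is continuous, $\hat{\lambda}^{+}\ato\lambda_j$, and
(\ref{outer_G}) gives $\bs{s}_j\approx\lambda_j\bs{x}+\bs{h}_j$. Finally,
Lemma~\ref{lem_scalar}, part 3), gives $\E[H_iH_j]=\delta\E[M_iM_j]=\lambda_i$
for $i\leq j$. This is (\ref{IH}).

\subsection{Outer Module of an Invariant Node}
Let $\kappa_j=1/v_j-\lambda_{j-1}$. It is positive by Lemma~\ref{lem_scalar},
part 1), and Lemma~\ref{lem_fusion}, part 2). Hence $\lambda_j=F(\kappa_j)$ is
defined, $\hat{\kappa}\ato\kappa_j$, and $\hat{\lambda}^{+}\ato\lambda_j$.
Define, with element-wise operations,
\[
\bs{q}_j=\frac{\hat{\bs{x}}_j-\bs{x}}{v_j}-\bs{h}_{j-1},\quad
\bs{p}_j=\bs{V}^{\T}\bs{q}_j,\quad
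\bs{m}_j=\frac{\bs{p}_j+\sqrt{\bs{d}}\,\bs{\omega}}
{\Gamma(\kappa_j)(\kappa_j+\bs{d})}-\bs{p}_j,\quad
\bs{h}_j=\bs{V}\bs{m}_j.
\]
Then $\bs{e}\approx\kappa_j\bs{x}+\bs{q}_j$. Replacing $\hat{\kappa}$ with
$\kappa_j$ changes the inverse in (\ref{outer_O}) by a matrix of vanishing
operator norm. Substituting (\ref{rotate}) therefore gives
$\bs{s}_j\approx\lambda_j\bs{x}+\bs{h}_j$.

By (\ref{K2}), $Q_j$ is orthogonal to $H_i$ for all $i<j$, so that the first
product is permitted. For $i\leq j$, (\ref{K1}) and (\ref{K2}) give
\[
\E[Q_iQ_j]=\frac{\E[(\hat{X}_i-X)Q_j]}{v_i}
=\frac{1-v_i\lambda_{i-1}}{v_i}=\kappa_i.
\]
Thus, $\E[P_iP_j]=\kappa_i$, and $\{P_i\}$ is independent of
$(\Lambda,\Omega)$. The definition of $\Gamma$ now gives $\E[M_jP_i]=0$ for
$i\leq j$, so that the second product is permitted. For $i\leq j$,
\[
\E[H_iH_j]=\E[M_iM_j]
=\E\left[\frac{\kappa_i+\Lambda}
{\Gamma(\kappa_i)\Gamma(\kappa_j)(\kappa_i+\Lambda)(\kappa_j+\Lambda)}\right]
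-\kappa_i=\frac{1}{\Gamma(\kappa_i)}-\kappa_i=\lambda_i.
\]
This is (\ref{IH}), and the proof of Theorem~\ref{thm_SE} is complete.

\section{Proof of Theorem~\ref{thm_conv}}\label{app_conv}
\subsection{Upper Bound}
We prove $\gamma_t[l]\leq\gamma_*$ for every schedule, and may assume
$\gamma_*<\infty$. Let $v_*=\mmse(\gamma_*)$ and $\lambda_*[k]=\phi[k](v_*)$,
so that $\sum_k\lambda_*[k]=\gamma_*$. By Lemma~\ref{lem_fusion}, part 2), it
suffices to prove $\lambda_t[k]\leq\lambda_*[k]$ for all $k$.

Suppose that this holds at time $t-1$ and that event~$t$ is an update of
node~$l$. Then $\gamma=\gamma_{t-1}[l]\leq\gamma_*$. For a Gaussian node,
monotonicity gives $\lambda_t[l]\leq\lambda_*[l]$. For an invariant node,
Lemma~\ref{lem_scalar}, part 1), and
$\gamma-\lambda_{t-1}[l]\leq\sum_{k\neq l}\lambda_{t-1}[k]$ give
\[
\frac{1}{\mmse(\gamma)}-\lambda_{t-1}[l]
\leq\frac{1}{v_*}-\gamma_*+\sum_{k\neq l}\lambda_*[k]
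=\frac{1}{v_*}-\lambda_*[l]=:\kappa_*.
\]
Since $\lambda_*[l]\leq\gamma_*<1/v_*$, the first case of (\ref{phi_O}) applies
at $v_*$, and $\kappa_*=\Gamma[l]^{-1}(v_*)$. Hence
$\lambda_t[l]\leq F[l](\kappa_*)=\lambda_*[l]$.

\subsection{Progress in One Epoch}
If event~$t$ is an update of node~$l$, then
\begin{equation}\label{progress}
\lambda_t[l]\geq\phi[l](v_{t-1}[l]).
\end{equation}
For a Gaussian node this is an equality. For an invariant node, let
$\kappa=1/v_{t-1}[l]-\lambda_{t-1}[l]$. Theorem~\ref{thm_SE} gives
$\lambda_t[l]\geq\lambda_{t-1}[l]$, so that
$1/\Gamma[l](\kappa)=\lambda_t[l]+\kappa\geq1/v_{t-1}[l]$. Since
$\lambda_t[l]=\phi[l](\Gamma[l](\kappa))$ and $\phi[l]$ is non-increasing,
(\ref{progress}) follows.

Let $\underline{\gamma}_t=\min_l\gamma_t[l]$. The idea of the next lemma is as
follows. If the smallest SNR hardly increases during an epoch, all messages are
close to one variable. That variable then contains nearly the whole output of
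every node.

\begin{lemma}\label{lem_epoch}
For a $D$-epoch $[t,t'']$ and $\eta=1/(4LD)$,
\begin{equation}
\underline{\gamma}_{t''}\geq(1-\eta)\underline{\gamma}_t
+\eta\Psi(\underline{\gamma}_t).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $t'$ be the intermediate time of the epoch. Every node updates in $(t,t']$,
so that (\ref{progress}) and monotonicity give
\begin{equation}\label{e1}
\lambda_{t'}=\sum_k\lambda_{t'}[k]\geq\Psi(\underline{\gamma}_t).
\end{equation}

We work in $\mathcal{S}_{t''}$ with the inner product of
Lemma~\ref{lem_fusion}. Choose $l$ with
$\gamma_{t''}[l]=\underline{\gamma}_{t''}$. Let $R=R_{t''}[l]$ and
$\Delta=\underline{\gamma}_{t''}-\underline{\gamma}_{t'}$. For any $k$, take a
chain from $k$ to $l$ in $[t',t'']$ with $d\leq D$ nodes, and consider the
$d+1$ variables
\[
R_{t'}[k],\ R_{\tau_1}[k_1],\ \ldots,\ R_{\tau_{d-1}}[k_{d-1}],\ R_{t''}[l].
\]
Each lies in the space $\mathcal{V}$ that defines the next one. By
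Lemma~\ref{lem_fusion}, part 3), the squared norms of the $d$ successive
differences sum to $\gamma_{t''}[l]-\gamma_{t'}[k]\leq\Delta$. The triangle and
Cauchy--Schwarz inequalities give
\begin{equation}\label{e2}
\|R-R_{t'}[k]\|^2\leq D\Delta\quad\text{for all }k.
\end{equation}

Let $\Pi_k$ project onto $\mathcal{S}_{t''}[k]$. By Lemma~\ref{lem_fusion},
part 2), $\Pi_kR_{t'}[k]=S_{t'}[k]=\Pi_kS_{t'}$. Hence
\begin{equation}\label{e3}
\|S_{t'}-R\|^2=\sum_k\|\Pi_k(R_{t'}[k]-R)\|^2\leq LD\Delta.
\end{equation}
Now choose $k$ with $\gamma_{t'}[k]=\underline{\gamma}_{t'}$. From
Lemma~\ref{lem_fusion}, part 1), (\ref{e2}), and (\ref{e3}),
\[
\lambda_{t'}-\underline{\gamma}_{t'}=\|S_{t'}-R_{t'}[k]\|^2
\leq(\sqrt{L}+1)^2D\Delta\leq\Delta/\eta.
\]
Thus, $\underline{\gamma}_{t''}\geq(1-\eta)\underline{\gamma}_{t'}
+\eta\lambda_{t'}$. The lemma follows from (\ref{e1}) and
$\underline{\gamma}_{t'}\geq\underline{\gamma}_t$.
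\end{IEEEproof}

\subsection{Conclusion of the Proof}
The map $\xi\mapsto(1-\eta)\xi+\eta\Psi(\xi)$ is non-decreasing. Induction with
Lemma~\ref{lem_epoch} and the upper bound prove the second claim.

We have $\xi<\Psi(\xi)\leq\gamma_*$ for $0\leq\xi<\gamma_*$. Hence $\xi_n$ is
non-decreasing and at most $\gamma_*$. A finite limit is a fixed point of the
continuous map $\Psi$, so that $\xi_n\to\gamma_*$ in all cases. A recurrent
schedule has infinitely many consecutive $L$-epochs. Together with
Theorem~\ref{thm_SE} and $\mmse(\gamma)\leq1/\gamma$, this proves the first
claim.

For the third claim, the ratio in (\ref{rate}) is positive and continuous on
$[0,\gamma_*)$, and has a positive limit at $\gamma_*$. Thus, $c>0$ and
$\gamma_*-\xi_{n+1}\leq(1-\eta c)(\gamma_*-\xi_n)$.

\section{Proof of Proposition~\ref{prop_central}}\label{app_central}
The blocks are independent, so that the law of the stacked matrix is invariant
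under right multiplication by orthogonal matrices. Its Gram matrix is
$\sum_l\sigma^{-2}[l]\bs{A}^{\T}[l]\bs{A}[l]$. We use the following fact from
free probability~\cite{Voiculescu86,Collins06}: For a sum of independent,
orthogonally invariant, norm-bounded symmetric matrices with limiting spectra,
the spectrum converges almost surely to a law whose R-transform near zero is
the sum of the individual R-transforms.

Thus, the stacked system is an invariant node. Denote its functions by
$\Gamma_{\mathrm{c}}$ and $\phi_{\mathrm{c}}$, and let
$v_0=\Gamma_{\mathrm{c}}(0+)$. For small $v$, the function
$\phi(v)=1/v-\Gamma^{-1}(v)$ is by definition the R-transform at $-v$. Hence
$\phi_{\mathrm{c}}=\sum_l\phi[l]$ near zero. The Gram matrix dominates each
summand, so that $v_0\leq\Gamma[l](0+)$ for all $l$. Both sides are therefore
real-analytic on $(0,v_0)$, and coincide there.

Suppose $v_0<\infty$. By continuity, both sides equal $1/v_0$ at $v_0$. For any
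invariant node, $v\phi(v)$ is non-decreasing: It equals
$\E[\Lambda/(\kappa+\Lambda)]$ at $v=\Gamma(\kappa)$, and $v/\Gamma(0+)$ for
larger $v$. Hence both sides are at least $1/v$ for $v\geq v_0$. Since
$1/\mmse(\gamma)>\gamma$, neither system has $\Psi(\gamma)\leq\gamma$ at a
point with $\mmse(\gamma)\geq v_0$.

The two sets in (\ref{Psi}) are therefore equal. For a single node,
$\gamma_t=\lambda_t$, and (\ref{lambda}) is the state evolution recursion of
Bayes-optimal OAMP/VAMP~\cite{Rangan19,Takeuchi20}. It converges to $\gamma_*$
by Theorem~\ref{thm_conv}.

\section{Proof of Theorem~\ref{thm_lower}}\label{app_lower}
\subsection{Information Available to a Node}
The time $\theta_t[k,l]$ is non-decreasing in $t$. By induction, so are
$\lambda_t^{\circ}[l]$ and $\gamma_t^{\circ}[l]$. Concatenating chains shows
that
\begin{equation}\label{causal}
\theta_\tau[k',k]\leq\theta_t[k',l]\quad
\text{for all $k'$, if $(k,\tau)\to l$ has occurred by time $t$.}
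\end{equation}

Preceded by the products $\bs{z}[k]=\bs{A}[k]\bs{x}$, the algorithm is a
computation in the sense of Lemma~\ref{lem_cond}. Fix a node~$k$. Let $Q_i$ and
$M_j$ be the limits of the inputs that the algorithm gives to $\bs{A}[k]$ and
$\bs{A}^{\T}[k]$, and let $P_i$ and $H_j$ be those of the corrected outputs.
The pair $(X,Z)$ is not counted among the pairs $(Q_i,P_i)$.

By (\ref{corrected}), the limit of $\bs{A}[k]\bs{q}_i$ is $P_i$ plus a linear
combination of earlier $M_j$. By induction, every $M_j$ is a function of $Y$
and the earlier $P_i$. Write the projection of $\delta[k]M_j$ onto the span of
$Z$ and the earlier $P_i$ as $\mu_jZ+\sum_i\alpha_{ji}P_i$. Then the limit of
$\bs{A}^{\T}[k]\bs{m}_j$ is $O_j+\sum_i\alpha_{ji}Q_i$, where
\[
O_j=\mu_jX+H_j.
\]
Call $O_j$ an observation of node~$k$. The variables $Q_i$ were already held by
node~$k$. Induction over the steps and (\ref{causal}) show that every
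signal-space limit held by node~$l$ at time~$t$ is a function of the
observations that the nodes~$k$ have created by the times $\theta_t[k,l]$.

\subsection{Bound on the SNR}
We prove by induction on $t$ that the observations created by any node~$k$ up
to time~$t$ satisfy
\begin{equation}\label{claim}
\Bigl(\sum_jc_j\mu_j\Bigr)^2\leq\lambda_t^{\circ}[k]
\Bigl\|\sum_jc_jH_j\Bigr\|_2^2\quad\text{for all real }\{c_j\}.
\end{equation}

We first show that (\ref{claim}) up to time~$t$ implies the first inequality in
(\ref{lower}) at time~$t$. Collect the observations available to node~$l$ in a
vector $\bs{O}=\bs{\mu}X+\bs{H}$. By Lemma~\ref{lem_cond}, $\bs{H}$ is Gaussian
and independent of $X$, and its covariance $\bs{C}$ is block-diagonal over the
nodes. From (\ref{claim}) and the Cauchy--Schwarz inequality,
$(\bs{c}^{\T}\bs{\mu})^2\leq\gamma_t^{\circ}[l]\bs{c}^{\T}\bs{C}\bs{c}$ for all
$\bs{c}$. Hence $\bs{\mu}$ is in the range of $\bs{C}$, and
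$\bs{\mu}^{\T}\bs{C}^{\dagger}\bs{O}$ is a sufficient statistic for $X$ with
SNR $\bs{\mu}^{\T}\bs{C}^{\dagger}\bs{\mu}\leq\gamma_t^{\circ}[l]$. No function
of $\bs{O}$ has an MSE below $\mmse(\gamma_t^{\circ}[l])$.

The claim (\ref{claim}) is empty at $t=0$, and only an update affects it. Let
event~$t$ be an update of node~$k$. All its inputs $Q_i$, including those of
this update, are functions of the limits that it held at time $t-1$. Thus, the
squared distance $v$ from $X$ to $\Span\{Q_i\}$ satisfies
\begin{equation}\label{vbound}
0<\mmse(\gamma_{t-1}^{\circ}[k])\leq v\leq\rho.
\end{equation}
Let $P$ be the projection of $Z$ onto $\Span\{P_i\}$. By (\ref{isometry}),
$Z-P\sim\mathcal{N}(0,v)$ is independent of $\{P_i\}$. Hence
\[
M_*:=\E[(Z-P)/v\,|\,\{P_i\},Y]=f_{\Out}[k](P,Y;v).
\]
By (\ref{innov}), the variables $P_i$ created after $M_j$ do not change the
projection of $\delta[k]M_j$. Taking the inner product of this projection with
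$(Z-P)/v$ gives, for every $j$ up to time~$t$,
\[
\mu_j=\delta[k]\E[M_j(Z-P)]/v=\delta[k]\E[M_jM_*].
\]
The Cauchy--Schwarz inequality and (\ref{isometry}) yield
\[
\Bigl(\sum_jc_j\mu_j\Bigr)^2
\leq\delta[k]\E[M_*^2]\cdot\delta[k]\Bigl\|\sum_jc_jM_j\Bigr\|_2^2
=\phi[k](v)\Bigl\|\sum_jc_jH_j\Bigr\|_2^2.
\]
By (\ref{vbound}), $\phi[k](v)\leq\lambda_t^{\circ}[k]$. This proves
(\ref{claim}).

The second inequality in (\ref{lower}) is trivial if $\gamma_*=\infty$.
Otherwise, let $\lambda_*[k]=\phi[k](\mmse(\gamma_*))$. Induction in
(\ref{circ}) gives $\lambda_t^{\circ}[k]\leq\lambda_*[k]$, and hence
$\gamma_t^{\circ}[l]\leq\gamma_*$.

\subsection{Necessity of Recurrence}
Under the additional conditions, $\mmse(\gamma_*)<\rho$, so that
$\lambda_*[k]>\phi[k](\rho)\geq0$. By strict monotonicity, the same induction
gives $\lambda_t^{\circ}[k]<\lambda_*[k]$ for all $t$ and $k$.

If the schedule is not recurrent, then some node $k$ updates finitely often, or
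some $\theta_t[k,l]$ is bounded in $t$. In either case there are $k$, $l$, and
$t_0$ with $\lambda^{\circ}_{\theta_t[k,l]}[k]\leq\lambda^{\circ}_{t_0}[k]$ for
all $t$. Therefore,
\[
\sup_t\gamma_t^{\circ}[l]\leq\gamma_*-(\lambda_*[k]-\lambda^{\circ}_{t_0}[k])
<\gamma_*.
\]

\section{Proof of Theorem~\ref{thm_tight}}\label{app_tight}
The proofs of Theorem~\ref{thm_SE} and Lemma~\ref{lem_fusion} use only two
properties of a received variable $U$: It belongs to $\mathcal{S}_t$, and
$\|U\|^2=a(U)$. They therefore apply to the variant in the second claim as
well. For both algorithms, define
\[
R_t^{\circ}[l]=\sum_{k\in\mathcal{L}}S_{\theta_t[k,l]}[k].
\]
By (\ref{causal}), $\mathcal{V}_t[l]$ is contained in
$\Span\{S_\tau[k]:k\in\mathcal{L},\ \tau\leq\theta_t[k,l]\}$. Every $U$ in this
span satisfies $\langle R_t^{\circ}[l],U\rangle=a(U)$. By
Lemma~\ref{lem_fusion}, part 1), the membership
\begin{equation}\label{member}
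R_t^{\circ}[l]\in\mathcal{V}_t[l]
\end{equation}
implies $R_t[l]=R_t^{\circ}[l]$ and
$\gamma_t[l]=\sum_k\lambda_{\theta_t[k,l]}[k]$. If (\ref{member}) holds for all
$t$ and $l$, the recursions (\ref{lambda}) and (\ref{circ}) thus coincide. In
the variant, every term of $R_t^{\circ}[l]$ is stored by node~$l$. This proves
the second claim.

For the first claim, we extend the argument for fixed observations in
\cite{Mossel16}. For adjacent nodes $k$ and $l$, let $\mathcal{L}[k\to l]$ be
the component of the tree that contains $k$ after their edge is deleted. Define
\[
E_\tau[k\to l]=\sum_{k'\in\mathcal{L}[k\to l]}S_{\theta_\tau[k',k]}[k'].
\]
Every chain from this component to $l$ contains a reception by $l$ from $k$.
Hence $\theta_t[k,l]$ is the largest $\tau$ for which $(k,\tau)\to l$ has
occurred by time~$t$, or zero if there is none. For the same reason,
$\theta_t[k',l]=\theta_{\theta_t[k,l]}[k',k]$ for
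$k'\in\mathcal{L}[k\to l]$. It follows that
\begin{align}
R_t^{\circ}[l]&=S_t[l]+\sum_{k\text{ adjacent to }l}E_{\theta_t[k,l]}[k\to l],
\label{t1}\\
R_t^{\circ}[l]&=E_t[l\to k]+E_{\theta_t[k,l]}[k\to l]\quad
\text{for each $k$ adjacent to $l$.}\label{t2}
\end{align}

We prove by induction on $t$ that
$E_{\theta_t[k,l]}[k\to l]\in\mathcal{V}_t[l]$ for all adjacent $k$ and $l$. By
(\ref{t1}) and (\ref{t2}), this statement implies (\ref{member}) and
$E_t[l\to k]\in\mathcal{V}_t[l]$. It holds at $t=0$, where all variables are
zero. The time $\theta_t[k,l]$ changes only at a reception $(k,\tau)\to l$, and
then it becomes $\tau$. By the induction hypothesis and (\ref{t2}), the
received variable is
\[
R_\tau[k]=R_\tau^{\circ}[k]=E_\tau[k\to l]+E_{\tau'}[l\to k],\qquad
\tau'=\theta_\tau[l,k]<t.
\]
The last term lies in $\mathcal{V}_{\tau'}[l]\subset\mathcal{V}_t[l]$, again by
the induction hypothesis. Hence $E_\tau[k\to l]\in\mathcal{V}_t[l]$, which
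completes the proof.

\end{document}
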